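\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{DEF}{Definition}
\newtheorem*{QUE}{Question}

\renewcommand{\mid}{\mathrel{|}\allowbreak}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\newcommand\symdiff{\mathbin{\bigtriangleup}}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\TT{\mathbb T}
\newcommand\ch{\textsf{\textup{CH}}}
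\newcommand\gch{\textsf{\textup{GCH}}}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\tr}{tr}

\title{Prescribing the vanishing levels of all Souslin trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vanishing levels, free Souslin tree, full tree, special Aronszajn tree, weakly compact cardinal}
\subjclass[2020]{Primary 03E35. Secondary 03E05, 03E55}

\begin{document}
\begin{abstract}
From a weakly compact cardinal, we obtain a model in which $\aleph_2$-Souslin trees exist and each of them has a nonstationary set of vanishing levels. This answers a question of Rinot, Yadai and You. More generally, any ground model set of limit ordinals can be made to coincide, modulo a club, with the vanishing levels of every normal Souslin tree. The same is true at successors of larger regular cardinals.

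These results follow from a classification. In our model, every normal Hausdorff $\aleph_2$-Souslin tree is club-isomorphic to a sum of derived trees of a single free tree, and every Hausdorff $\aleph_2$-Aronszajn tree is either special or contains a club copy of such a derived tree. This lifts a theorem of Abraham and Shelah above $\aleph_1$. The classification, together with $\ch$, is equiconsistent with a weakly compact cardinal.
\end{abstract}
\maketitle

\section{Introduction}

Fix a regular uncountable cardinal $\kappa$. A \emph{$\kappa$-tree} is a tree $\mathbf T=(T,<_T)$ of height $\kappa$ whose levels $T_\alpha$ have size less than $\kappa$. It is \emph{$\kappa$-Souslin} iff it has neither chains nor antichains of size $\kappa$. A chain that meets exactly the levels below $\alpha$ is an \emph{$\alpha$-branch}, and it is \emph{vanishing} iff it is not bounded in $\mathbf T$.

\begin{DEF}[Vanishing levels, \cite{RS,RYY}]
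$V(\mathbf T)$ consists of those nonzero limit ordinals $\alpha<\kappa$ such that each node of height below $\alpha$ lies on a vanishing $\alpha$-branch.
\end{DEF}

Rinot and Shalev \cite{RS} introduced this set in order to extract the guessing principle $\clubsuit_{\mathrm{AD}}$ from a Souslin tree. Their argument gives the principle over $V(\mathbf T)$ modulo a club, so it is informative only when $V(\mathbf T)$ is stationary. Rinot, Yadai and You \cite{RYY} then studied which sets arise as vanishing levels (see also \cite{RYYuan}). They showed that a particular $\kappa$-Souslin tree may have no vanishing levels at all. They also showed that the proxy principle $\mathrm P(\kappa,2,{\sqsubseteq^*},1)$ always supplies another $\kappa$-Souslin tree that has stationarily many. They left open whether the mere existence of a Souslin tree is enough for this.

\begin{QUE}[{\cite[\S2]{RYY}}]
Can there be a regular uncountable $\kappa$ such that $\kappa$-Souslin trees exist, and all of them have a nonstationary set of vanishing levels?
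\end{QUE}

By \cite[\S2]{RYY}, this cannot happen at $\aleph_1$. We show that it can happen at the very next cardinal.

\begin{mainthm}\label{thma}
If the existence of a weakly compact cardinal is consistent, then it is consistent that there is an $\aleph_2$-Souslin tree, and that $V(\mathbf U)$ is nonstationary for every $\aleph_2$-Souslin tree $\mathbf U$.
\end{mainthm}

The empty set plays no special role here. Any set may be imposed on all normal Souslin trees at once.

\begin{mainthm}\label{thmb}
Suppose that $\lambda=\lambda^{<\lambda}$ is uncountable, $\kappa>\lambda$ is weakly compact, $2^\kappa=\kappa^+$, and $S\s\acc(\kappa)$. Then there is a $\lambda$-closed $\kappa$-cc forcing extension in which:
\begin{itemize}
\item $\kappa=\lambda^+$, and there is a $\kappa$-Souslin tree;
\item $V(\mathbf U)\symdiff S$ is nonstationary for every normal $\kappa$-Souslin tree $\mathbf U$.
\end{itemize}
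\end{mainthm}

To control an invariant of all Souslin trees, we determine what all of these trees are. Given $n>0$ and distinct nodes $x_0,\ldots,x_{n-1}$ of one level $T_\beta$, the \emph{derived tree} with \emph{root} $\vec x$ and \emph{dimension} $n$ is
$$\{\vec y\in(T_\alpha)^n\mid \beta\le\alpha<\kappa,\ \forall i<n\,(x_i\le_T y_i)\},$$
ordered coordinatewise. We call $\mathbf T$ \emph{free} iff it is a normal, Hausdorff and splitting $\kappa$-tree, and all of its derived trees are $\kappa$-Souslin.

\begin{mainthm}\label{thmc}
In the extension of Theorem~\ref{thmb}, there is a free $\kappa$-Souslin tree $\mathbf T$ with $V(\mathbf T)=S$ such that:
\begin{enumerate}
\item every Hausdorff $\kappa$-Aronszajn tree is either special or contains a club copy of a derived tree of $\mathbf T$;
\item every normal Hausdorff $\kappa$-Souslin tree is, on some club, a sum of derived trees of $\mathbf T$.
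\end{enumerate}
\end{mainthm}

At $\aleph_1$, a classification of this kind is due to Abraham and Shelah \cite{AS}. Their proof iterates proper forcings and uses no large cardinals. At $\aleph_2$, a large cardinal is needed, and ours is the right one.

\begin{mainthm}\label{thmd}
The following are equiconsistent:
\begin{itemize}
\item there is a weakly compact cardinal;
\item $\ch$ holds, and some free $\aleph_2$-Souslin tree satisfies Clause~(1) of Theorem~\ref{thmc} with $\kappa=\aleph_2$.
\end{itemize}
\end{mainthm}

Let us describe the proof and its debts. We add $\mathbf T$ by conditions of size less than $\lambda$, in the spirit of Tennenbaum \cite{Te}, and the conditions also name its vanishing branches. We then specialize every tree to which no derived tree of $\mathbf T$ adds a cofinal branch. This plan, and the reduction in Section~\ref{sec2}, come from \cite{AS}. The specializing iteration and the idea of separating nodes are those of Laver and Shelah \cite{LS}. In working with pairs of conditions that have a common reduction, we follow the later treatments of Krueger \cite{Kr} and of Golshani and Hayut \cite{GH}.

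Two things have to be added to these ingredients. First, the iteration must keep all derived trees Souslin. We achieve this by separating nodes in the presence of finitely many generic branches through $\mathbf T$. Second, the iteration adds $\kappa^+$ many subsets of $\lambda$, and yet it must not add a single unplanned branch through any initial segment of $\mathbf T$. Here we use the fact that a condition can make the limit of a generic sequence vanish. For $S=\emptyset$, the outcome is a \emph{full} tree, that is, one with at most one vanishing branch per level. Full Souslin trees were first obtained by Shelah \cite{Sh}, and at $\aleph_2$ by Rinot, Yadai and You \cite{RYYfull}.

Our models satisfy $2^\lambda=\lambda^{++}$, and they concern only successors of regular cardinals. See Question~\ref{q1}.

\subsection{Organization of this paper}
Section~\ref{sec2} is free of forcing constructions. It reduces Theorems \ref{thmb} and \ref{thmc} to the specialization of certain trees. In Section~\ref{sec3}, we define the forcing and compute the vanishing branches of the generic tree. Section~\ref{sec4} contains the preservation theorem, which is the core of the paper. Theorems \ref{thma}, \ref{thmb} and \ref{thmc} are proved in Section~\ref{sec5}, and Theorem~\ref{thmd} in Section~\ref{sec6}.

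\subsection{Notation and conventions}
For a set of ordinals $C$, $\acc(C)$ is the set of nonzero $\alpha\in C$ with $\sup(C\cap\alpha)=\alpha$. For a node $x$ of a tree, $\h(x)$ is its height, $x_\downarrow$ is the set of nodes strictly below it, and $x^\uparrow$ is the set of nodes above or equal to it. For $\beta\le\h(x)$, $x\restriction\beta$ is the node of height $\beta$ that is comparable with $x$. The nodes of $x^\uparrow$ and of a derived tree keep the heights they have in the ambient tree. We write $T\restriction C$ for the set of nodes whose height is in $C$.

A $\kappa$-tree is \emph{normal} iff each node has extensions on all higher levels. It is \emph{splitting} iff each node has at least two immediate successors, and \emph{Hausdorff} iff distinct nodes $x,y$ of the same nonzero limit height satisfy $x_\downarrow\neq y_\downarrow$. It is \emph{$\kappa$-Aronszajn} iff it has no $\kappa$-branch. A $\lambda^+$-tree is \emph{special} iff it is the union of $\lambda$ many antichains.

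In a notion of forcing, $q\le p$ means that $q$ is stronger than $p$, and \emph{$\lambda$-closed} refers to decreasing sequences of length less than $\lambda$. When we force with a tree, higher nodes are stronger.

\section{Sums of derived trees}\label{sec2}

In this section, $\kappa$ is regular and uncountable, and $\mathbf T$ is a free $\kappa$-tree. By a derived tree we always mean a derived tree of $\mathbf T$. Note that a cone $\vec y^{\,\uparrow}$ in a derived tree is again a derived tree.

\begin{defn}
Let $\mathbf U$ be a $\kappa$-tree.
\begin{itemize}
\item $\mathbf T$ \emph{opens} $\mathbf U$ iff $\mathbf U$ has a $\kappa$-branch in some forcing extension by a derived tree.
\item $\mathbf U$ \emph{contains a club copy} of a derived tree $D$ iff for some club $C\s\kappa$ there is a height-preserving order-embedding of $D\restriction C$ into $\mathbf U$.
\item $\mathbf U$ is a \emph{sum of derived trees} on a club $C\s\kappa$ iff for every $u\in U_{\min(C)}$ there are a derived tree $D$ with a root of height $\min(C)$ and a height-preserving isomorphism between $D\restriction C$ and $u^\uparrow\restriction C$.
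\end{itemize}
\end{defn}

For $\kappa=\aleph_1$, the next two lemmas are essentially in \cite{AS}.

\begin{lemma}\label{copy}
If $\mathbf T$ opens a Hausdorff $\kappa$-Aronszajn tree $\mathbf U$, then $\mathbf U$ contains a club copy of a derived tree.
\end{lemma}
\begin{proof}
Choose a derived tree $D$, of the least possible dimension $n$, that forces some name $\dot c$ to be a $\kappa$-branch of $\mathbf U$. As $D$ is Souslin, there is a club $C_0$ of limit ordinals above the height of its root such that, for $\alpha\in C_0$, each $\vec y\in D_\alpha$ decides $\dot c\cap(U\restriction\alpha)$. As $\mathbf U$ is Hausdorff, $\vec y$ also decides the node of $\dot c$ of height $\alpha$. Call this node $\pi(\vec y)$. The map $\pi:D\restriction C_0\rightarrow U$ preserves the order and the heights.

For distinct $\vec y,\vec z\in D$ of the same height, put $I:=\{i<n\mid y_i=z_i\}$. Let $P(\vec y,\vec z)$ be the tree of all pairs $(\vec y\,',\vec z\,')$ of nodes of equal height that extend $(\vec y,\vec z)$ and agree with each other on $I$. It is isomorphic to a derived tree of dimension $2n-|I|$, so it is Souslin.

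\begin{claim}
The pairs $(\vec y\,',\vec z\,')$ that have height in $C_0$ and satisfy $\pi(\vec y\,')\neq\pi(\vec z\,')$ are dense in $P(\vec y,\vec z)$.
\end{claim}
\begin{proof}
Otherwise, after extending $(\vec y,\vec z)$, we have $\pi(\vec y\,')=\pi(\vec z\,')$ for all pairs in $P(\vec y,\vec z)$ with height in $C_0$. Two extensions of $\vec y$ that have the same height and agree on $I$ can be paired with the same $\vec z\,'$. So, above $\vec y$, the value $\pi(\vec y\,')$ depends only on the height of $\vec y\,'$ and on its coordinates in $I$.

If $I=\emptyset$, then these values generate a $\kappa$-branch of $\mathbf U$. If $I\neq\emptyset$, then the derived tree with root $\langle y_i\mid i\in I\rangle$ adds a $\kappa$-branch to $\mathbf U$, and its dimension is smaller than $n$. Both cases are impossible.
\end{proof}

In each $P(\vec y,\vec z)$, fix a maximal antichain of pairs as in the claim. Let $C\s C_0$ be a club such that, for $\alpha\in C$, the antichains associated with pairs of height below $\alpha$ lie below level $\alpha$.

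Suppose that $\alpha\in C$ and that $\vec y,\vec z\in D_\alpha$ are distinct. As $\mathbf T$ is Hausdorff, $(\vec y,\vec z)\in P(\vec y\restriction\beta,\vec z\restriction\beta)$ for some $\beta<\alpha$. Hence $(\vec y,\vec z)$ extends a member of the corresponding antichain, and $\pi(\vec y)\neq\pi(\vec z)$. So $\pi$ is injective on $D\restriction C$. Since it preserves the order and the heights, it is an order-embedding.
\end{proof}

\begin{lemma}\label{sum}
Let $\mathbf U$ be a normal Hausdorff $\kappa$-Souslin tree. Suppose that, for every $u\in U$, $\mathbf T$ opens the tree $u_\downarrow\cup u^\uparrow$. Then $\mathbf U$ is a sum of derived trees on some club.
\end{lemma}
\begin{proof}
Call $v\in U$ \emph{good} iff there are a club $C$ with $\min(C)=\h(v)$, a derived tree $D$ with a root of height $\h(v)$, and a height-preserving isomorphism between $D\restriction C$ and $v^\uparrow\restriction C$. We show that each $u\in U$ has a good extension.

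Let $\pi$ embed some $D\restriction C$ into $u_\downarrow\cup u^\uparrow$, as in Lemma~\ref{copy}. Let $W$ be the downward closure of the image of $\pi$. The minimal nodes of $U\setminus W$ form an antichain, so they all lie below some level $\gamma\in C$ with $\gamma>\h(u)$. Pick $\vec y\in D_\gamma$, and put $v:=\pi(\vec y)$. By the choice of $\gamma$, $v^\uparrow\s W$. So each $w\in v^\uparrow\restriction C$ is of the form $\pi(\vec z)$. As $\pi(\vec z\restriction\gamma)=v$ and $\pi$ is injective, $\vec z$ extends $\vec y$. Thus $\pi$ maps $\vec y^{\,\uparrow}\restriction C$ onto $v^\uparrow\restriction C$, and $v$ is good.

Now take a maximal antichain of good nodes. It has size less than $\kappa$, and the intersection of the witnessing clubs is as required.
\end{proof}

\begin{lemma}\label{compute}
Suppose that $S\s V(\mathbf T)$, and that $\mathbf T$ has at most one vanishing $\alpha$-branch for each $\alpha\in\acc(\kappa)\setminus S$. Suppose also that every normal Hausdorff $\kappa$-Souslin tree is a sum of derived trees on some club. Then $V(\mathbf U)\symdiff S$ is nonstationary for every normal $\kappa$-Souslin tree $\mathbf U$.
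\end{lemma}
\begin{proof}
The tree $(\{u_\downarrow\mid u\in U\},\subsetneq)$ is normal, Hausdorff and $\kappa$-Souslin. For $\alpha\in\acc(\kappa)$, the map $B\mapsto\{u_\downarrow\mid u\in B\}$ is a bijection between the $\alpha$-branches of the two trees, and it preserves vanishing in both directions. As $\mathbf U$ is normal, the two trees have the same vanishing levels. So we may assume that $\mathbf U$ is Hausdorff, and hence a sum of derived trees on a club $C$.

Let $\alpha\in\acc(C)$. A node $u\in U\restriction(C\cap\alpha)$ corresponds to a node $\vec y$ of a derived tree. The $\alpha$-branches through $u$ correspond to the tuples $\vec B$ in which $B_i$ is an $\alpha$-branch of $\mathbf T$ through $y_i$. A branch through $u$ vanishes iff some $B_i$ does.

$\br$ If $\alpha\in S$, then we may choose $B_0$ to be vanishing, whatever $u$ is. Each node of $U\restriction\alpha$ lies below some such $u$, so $\alpha\in V(\mathbf U)$.

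$\br$ If $\alpha\notin S$, then, as $\mathbf T$ is normal and splitting, we may choose $u$ so that no $y_i$ lies on a vanishing $\alpha$-branch. So $\alpha\notin V(\mathbf U)$.
\end{proof}

\section{A generic tree with designated vanishing branches}\label{sec3}

In Sections \ref{sec3}--\ref{sec5}, we fix $\lambda$, $\kappa$ and $S$ as in Theorem~\ref{thmb}. A set is \emph{small} iff it has size less than $\lambda$. Let $\infty$ be a hereditarily finite set that is not an ordinal. We regard it as larger than all ordinals.

\begin{defn}
A \emph{point} is a pair $x=(\alpha,i)$ with $\alpha\in\kappa\cup\{\infty\}$ and $i<\lambda$. Its \emph{level} is $\lev(x):=\alpha$. It is a \emph{ghost} iff $\alpha\in\acc(\kappa)$ and either $i=1$, or $\alpha\in S$ and $i$ is odd.
\end{defn}

Ghosts will mark the vanishing branches. There are $\lambda$ many of them on each level in $S$, and exactly one on each other level in $\acc(\kappa)$. Points of level $\infty$ will mark generic cofinal branches.

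\begin{defn}\label{defT}
Let $n<\omega$ and $\beta<\kappa$, where $\beta>0$ if $n>1$. A condition in $\TT^{n,\beta}$ is a strict partial order $t=(X_t,<_t)$ on a small set of points such that, letting $a_t:=\{\lev(x)\mid x\in X_t\}$:
\begin{enumerate}
\item[(a)] $(0,0)\in X_t$, and no other point of $X_t$ has level $0$;
\item[(b)] $x<_ty$ implies $\lev(x)<\lev(y)$, and for all $y\in X_t$ and $\alpha\in a_t$ below $\lev(y)$, there is a unique $x<_ty$ of level $\alpha$, denoted $y\restriction\alpha$;
\item[(c)] every ghost in $X_t$ is $<_t$-maximal;
\item[(d)] distinct points of $X_t$ on the same level in $\acc(\kappa)$ have distinct sets of predecessors;
\item[(e)] $\beta\in a_t$, the points of $X_t$ of level $\infty$ are $(\infty,i)$ for $i<n$, and $\langle(\infty,i)\restriction\beta\mid i<n\rangle$ is injective.
\end{enumerate}
We let $t'\le t$ iff $X_{t'}\supseteq X_t$ and ${<_{t'}}\supseteq{<_t}$. Write $\TT:=\TT^{0,0}$.
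\end{defn}

By (b), if $t'\le t$, then the two orders agree on $X_t$. The union of a decreasing sequence of length less than $\lambda$ is a condition.

A \emph{path below $\delta$} in $t$ is a $<_t$-chain without ghosts that consists of one point from each level in $a_t\cap\delta$. If $y\in X_t$ and $\lev(y)\ge\delta$, then the predecessors of $y$ of level below $\delta$ form such a path, which we denote by $c_\delta(y)$. Each of the following operations produces an extension of $t$.

\smallskip
\emph{Inserting a level.} Let $\delta\in\kappa\setminus a_t$. Let $\mathcal C$ be a nonempty small family of paths below $\delta$ that contains $c_\delta(y)$ for all $y\in X_t$ of level above $\delta$. Choose distinct points $z_c$ of level $\delta$ for $c\in\mathcal C$, where $z_c$ may be a ghost only if $c$ is not of the form $c_\delta(y)$. Place $z_c$ above $c$, and below every $y$ with $c_\delta(y)=c$.

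\smallskip
\emph{Attaching a chain.} Let $\delta\in a_t$ be a successor ordinal, let $c$ be a path below $\delta$, and let $\delta\le\gamma<\kappa$. Choose one point outside $X_t$ on each level in $a_t\cap[\delta,\gamma]$, where only the point of level $\gamma$ may be a ghost. Place these points as a chain on top of $c$. Clause~(d) is kept because the point of level $\delta$ is new.

\begin{lemma}\label{density}
Let $t\in\TT^{n,\beta}$.
\begin{enumerate}
\item For every $\delta<\kappa$, there is $t'\le t$ with $\delta\in a_{t'}$.
\item If $x\in X_t$ is not a ghost and $\lev(x)<\gamma<\kappa$, then there are $t'\le t$ and a non-ghost $z\notin X_t$ of level $\gamma$ with $x<_{t'}z$. If $\gamma\in S$, then $z$ can be taken to be a ghost instead.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $1\notin a_t$, insert level $1$ using the path $\{(0,0)\}$. For $\delta>1$ outside $a_t$, attach a chain on top of $\{(0,0)\}$ to ensure that there is a path below $\delta$, and then insert level $\delta$.

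(2) By (1), we may assume that $\lev(x)+1$ and $\gamma$ are in $a_t$. Attach a chain on top of the path that consists of $x$ and its predecessors.
\end{proof}

We say that $t$ \emph{end-extends $s$ beyond $\gamma$} iff $t\le s$, $a_s\cap\kappa\s\gamma$, and all points of $X_t\setminus X_s$ have level above $\gamma$.

\begin{lemma}\label{amalgam}
Suppose that $t_0,t_1\in\TT^{n,\beta}$ end-extend $s\in\TT^{n,\beta}$ beyond a successor ordinal $\gamma$. If each point of $X_{t_0}\setminus X_s$ has a lower level than each point of $X_{t_1}\setminus X_s$, then $t_0$ and $t_1$ are compatible.
\end{lemma}
\begin{proof}
We may assume that $t_0\neq s$. Insert level $\gamma$ into $t_0$. For each $y\in X_{t_1}\setminus X_s$, the set $c=c_\gamma(y)$ is a path in $s$. To each such $c$ we assign a chain $d_c$ on top of $c$ that has no ghosts and meets all the ordinal levels of the current condition from $\gamma$ on:

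$\br$ If $c=c_\gamma((\infty,i))$ for some $i<n$, then $i$ is unique by (e). Let $d_c$ be the set of predecessors of $(\infty,i)$ of level at least $\gamma$.

$\br$ Otherwise, obtain $d_c$ by attaching a new chain on top of $c$.

Let $t_2\le t_0$ be the resulting condition. Take the union of $t_2$ and $t_1$, and in addition place $d_{c_\gamma(y)}$ below $y$ for every $y\in X_{t_1}\setminus X_s$. Points of $t_1$ that are comparable and have levels above $\gamma$ have the same path below $\gamma$. Together with the first case above, this shows that we get a partial order satisfying (b). The other clauses are inherited from $t_1$ and $t_2$.
\end{proof}

A \emph{standard tree} is a tree on $\kappa\times\lambda$ whose $\alpha$-th level is $\{\alpha\}\times\lambda$ for each $\alpha<\kappa$.

\begin{defn}\label{defP}
Let $1\le\xi\le\kappa^+$. An \emph{iteration of length $\xi$} consists of posets $\PP_\eta$ for $1\le\eta\le\xi$ and names $\dot<_\zeta$ for $1\le\zeta<\xi$, as follows. Each $\dot<_\zeta$ is a nice $\PP_\zeta$-name for the order of a standard tree $\dot{\mathbf U}_\zeta$. A condition in $\PP_\eta$ is a function $p$ such that:
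\begin{itemize}
\item $\dom(p)$ is a small subset of $\eta$ containing $0$, and $p(0)\in\TT$;
\item for every nonzero $\zeta\in\dom(p)$, $p(\zeta)$ is a small partial function from $\kappa\times\lambda$ to $\lambda$, and $p\restriction\zeta$ forces that $p(\zeta)$ is injective on the chains of $\dot{\mathbf U}_\zeta$.
\end{itemize}
The poset $\PP_\eta^{n,\beta}$ consists of the functions $p$ such that $p(0)\in\TT^{n,\beta}$ and $p^-\in\PP_\eta$. Here $p^-$ is obtained from $p$ by deleting the points of level $\infty$ from $p(0)$. All of these posets are ordered by coordinatewise extension.
\end{defn}

Note that the values of a condition are ground model objects. The following facts are immediate, and they apply in particular to $\PP_\eta=\PP_\eta^{0,0}$.
\begin{itemize}
\item The coordinatewise union of a decreasing sequence of length less than $\lambda$ in $\PP_\eta^{n,\beta}$ is a condition. So $\PP_\eta^{n,\beta}$ is $\lambda$-closed.
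\item If $p\in\PP_\eta^{n,\beta}$, $1\le\zeta<\eta$, and $q\le p\restriction\zeta$ in $\PP_\zeta^{n,\beta}$, then $q\cup(p\restriction[\zeta,\eta))$ is a condition. So $\PP_\zeta^{n,\beta}$ is a complete suborder of $\PP_\eta^{n,\beta}$.
\item If $\eta<\kappa^+$, then $|\PP_\eta^{n,\beta}|=\kappa$.
\end{itemize}

Given a generic $G\s\PP_\xi$, form the union of the orders $p(0)$ for $p\in G$. Let $\mathbf T$ be its restriction to the non-ghosts.

\begin{lemma}\label{generic}
For every iteration of length $\xi$, the following hold in the extension by $\PP_\xi$:
\begin{enumerate}
\item $\mathbf T$ is a normal, Hausdorff and splitting tree of height $\kappa$ whose levels have size at most $\lambda$. Every $\alpha<\kappa$ has size at most $\lambda$.
\item For $\alpha\in\acc(\kappa)$, the vanishing $\alpha$-branches of $\mathbf T$ are exactly the sets of predecessors of the ghosts of level $\alpha$ in the generic order.
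\item $V(\mathbf T)=S$, and for $\alpha\in\acc(\kappa)\setminus S$ there is at most one vanishing $\alpha$-branch.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first sentence follows from Definition~\ref{defT} and Lemma~\ref{density}, and the height of a node is its level. Fix $x\in T_\alpha$. For each $\delta<\alpha$, some node of $T_\alpha$ extends $x\restriction\delta$ but not $x\restriction(\delta+1)$. Hence $|\alpha|\le|T_\alpha|\le\lambda$.

(2) By (d), the predecessors of a ghost form a vanishing branch. For the converse, suppose that $p$ forces that $\dot b$ is an $\alpha$-branch that is not the set of predecessors of any point of level $\alpha$, whether a ghost or not. We may assume that $\alpha\in a_{p(0)}$. We consider the cofinality of $\alpha$ in the ground model.

$\br$ Suppose that $\cf(\alpha)<\lambda$. By $\lambda$-closure, we may assume that $p$ decides $\dot b$ on a cofinal set of levels, and that the decided nodes belong to $p(0)$. They generate a path $c$ below $\alpha$. No point of $p(0)$ of level $\alpha$ lies on top of $c$. So we may add a new non-ghost of level $\alpha$ on top of $c$. The resulting condition forces that this point bounds $\dot b$, which is a contradiction.

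$\br$ Suppose that $\cf(\alpha)\ge\lambda$. This remains true in the extension. Hence it is forced that $\dot b$ diverges from any fewer than $\lambda$ other $\alpha$-branches by some level below $\alpha$. So we can build a decreasing sequence $\langle p_k\mid k<\omega\rangle$ below $p$, and points $x_k$ of $p_{k+1}(0)$, such that:
\begin{itemize}
\item $\sup(a_{p_k(0)}\cap\alpha)<\lev(x_k)<\alpha$, and $p_{k+1}$ forces that $x_k\in\dot b$;
\item in $p_{k+1}(0)$, $x_k$ is not below any point of $p_k(0)$ of level $\alpha$.
\end{itemize}
Let $q$ be the union of the sequence, and let $\delta:=\sup_k\lev(x_k)$. Then $\delta\in\acc(\alpha)$ and $a_{q(0)}\cap[\delta,\alpha)=\emptyset$. The points $x_k$ generate a path $c$ below $\delta$. By the second bullet, $c\neq c_\delta(y)$ for every point $y$ of $q(0)$ of level $\alpha$, and hence for every point of level above $\delta$. So we may insert level $\delta$ into $q(0)$ with $z_c$ being the ghost $(\delta,1)$. The resulting condition forces that $\dot b\cap(T\restriction\delta)$ is vanishing. This is absurd, as $\dot b$ has a node of height $\delta$.

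(3) For $\alpha\in S$, use (2) and Lemma~\ref{density}(2). For $\alpha\notin S$, there is only one ghost of level $\alpha$, and $\mathbf T$ is splitting.
\end{proof}

For $n>0$, let $D^{n,\beta}$ be the union of all derived trees of $\mathbf T$ of dimension $n$ whose roots have height $\beta$, ordered coordinatewise.

\begin{lemma}\label{twostep}
Let $n>0$. The conditions $p\in\PP_\xi^{n,\beta}$ for which $a_{p(0)}\cap\kappa$ has a maximum $\delta$ are dense. The map
$$e(p):=(p^-,\langle(\infty,i)\restriction\delta\mid i<n\rangle)$$
is a dense embedding of the set of these conditions into $\PP_\xi*\dot D^{n,\beta}$.
\end{lemma}
\begin{proof}
For the first statement, insert a level above all the ordinal levels. Clearly, $e$ preserves the order.

Given a condition in $\PP_\xi*\dot D^{n,\beta}$, extend it to a pair $(q,\vec y)$ such that $\beta\in a_{q(0)}$ and $\vec y$ is a tuple of points of $q(0)$. By Lemma~\ref{density}(2), we may further assume that $\vec y$ lies on the highest level of $q(0)$. Placing $(\infty,i)$ on top of $y_i$ for each $i<n$ gives $p$ with $e(p)=(q,\vec y)$. So the image is dense.

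Finally, $e(p')\le e(p)$ implies $p'\le p$, since $p'(0)$ decides the order among its own points. Together with the density of the image, this shows that $e$ preserves incompatibility.
\end{proof}

\section{Preserving the derived trees}\label{sec4}

By Lemma~\ref{twostep}, $\PP_\zeta$-names may be read as $\PP_\zeta^{n,\beta}$-names.

\begin{defn}
An iteration of length $\xi$ is \emph{safe} iff for all $1\le\zeta<\xi$ and all $n,\beta$, the poset $\PP_\zeta^{n,\beta}$ forces that $\dot{\mathbf U}_\zeta$ has no $\kappa$-branch.
\end{defn}

We use the following form of weak compactness (see \cite[\S16]{Cu}).

\begin{fact}\label{wc}
If $M\prec H_{\kappa^+}$ is transitive, has size $\kappa$, contains $\kappa$, and is closed under sequences of length less than $\kappa$, then there is an elementary embedding $j:M\rightarrow N$ with critical point $\kappa$, where $N$ is transitive and closed under sequences of length less than $\kappa$.
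\end{fact}

\begin{thm}\label{preserve}
For every safe iteration of length $\xi\le\kappa^+$ and all $n,\beta$, the poset $\PP_\xi^{n,\beta}$ has the $\kappa$-cc.
\end{thm}
\begin{proof}
Any $\kappa$ many conditions in $\PP_{\kappa^+}^{n,\beta}$ lie in a proper initial segment of the iteration, so we may assume that $\xi<\kappa^+$. Fix $n$ and $\beta$, and write $\QQ_\eta:=\PP_\eta^{n,\beta}$. Fix $j:M\rightarrow N$ as in Fact~\ref{wc}, with $S$ and the iteration in $M$. A subset $X$ of $M$ of size less than $\kappa$ belongs to $M$ and satisfies $j(X)=j[X]$. In particular, for $r\in\QQ_\eta$, $j(r)$ is the function $j(\zeta)\mapsto r(\zeta)$.

For $p\in\QQ_\zeta$, we write $p\Vdash x<y$ to mean that $p^-$ forces in $\PP_\zeta$ that $x\mathrel{\dot<_\zeta}y$. This relation is inherited by extensions of $p$. By Lemma~\ref{twostep}, for each node $y$ and each $\alpha$ below its height, there are densely many $p\in\QQ_\zeta$ such that $p\Vdash x<y$ for some $x$ of height $\alpha$. We use the same notation for $p\in j(\QQ_\zeta)$, as computed in $N$.

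The \emph{trace} of $p\in j(\QQ_\eta)$ is the function $\tr(p)$ with domain $\{\zeta<\eta\mid j(\zeta)\in\dom(p)\}$ defined as follows:
\begin{itemize}
\item $\tr(p)(0)$ is the restriction of $p(0)$ to the points with level in $\kappa\cup\{\infty\}$;
\item $\tr(p)(\zeta):=p(j(\zeta))\restriction(\kappa\times\lambda)$ for $\zeta>0$.
\end{itemize}
The trace belongs to $M$, and $\tr(p)(0)\in\TT^{n,\beta}$, but we do not claim that $\tr(p)$ is a condition. For functions of this shape, $\s$ denotes coordinatewise inclusion. Note that $j(\tr(p))\s p$, that $p\le j(r)$ implies $r\s\tr(p)$, and that the trace of the union of a decreasing sequence is the union of the traces.

A \emph{reduction} of $p\in j(\QQ_\eta)$ is a condition $r\in\QQ_\eta$ such that $j(r')$ is compatible with $p$ for every $r'\le r$. Any extension of a reduction is a reduction.

We shall prove the following statement by induction on $\eta$, for $1\le\eta\le\xi$.
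\begin{enumerate}
\item[$(*)_\eta$] Suppose that $p,q\in j(\QQ_\eta)$ have the same trace, and that $E\in M$ is a subset of $\QQ_\eta$ with $q\in j(E)$. Then there is $\bar q\in E$ such that $j(\bar q)$ is compatible with $p$.
\end{enumerate}
By Clause~(1) of the next claim, $(*)_\xi$ yields the theorem.

\begin{claim}\label{c1}
Assume $(*)_\zeta$. Then:
\begin{enumerate}
\item $\QQ_\zeta$ has the $\kappa$-cc;
\item any two conditions in $j(\QQ_\zeta)$ with the same trace have a common reduction;
\item if $p\in j(\QQ_\zeta)$, $r\in\QQ_\zeta$ and $p\le j(r)$, then $p$ has a reduction below $r$.
\end{enumerate}
\end{claim}
\begin{proof}
(1) Otherwise, by elementarity, there is an antichain $E\in M$ of size $\kappa$. Pick $p\in j(E)\setminus j[E]$. Applying $(*)_\zeta$ with $q=p$ gives another member of $j(E)$ that is compatible with $p$. This is a contradiction.

(2) Suppose that $p$ and $q$ form a counterexample. Then there are densely many $r$ for which $j(r)$ is incompatible with $p$ or with $q$. Fix a maximal antichain $A$ of such conditions. By (1), $A\in M$, and $j[A]=j(A)$ is a maximal antichain in $j(\QQ_\zeta)$.

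Let $A_q$ be the set of $r\in A$ for which $j(r)$ is incompatible with $q$. Let $E$ be the set of conditions in $\QQ_\zeta$ that are incompatible with all members of $A_q$. Then $E\in M$ and $q\in j(E)$. By $(*)_\zeta$, there are $\bar q\in E$ and a common extension $w$ of $j(\bar q)$ and $p$. Now $w\le j(\bar q)$ makes $w$ incompatible with all of $j[A_q]$, and $w\le p$ makes it incompatible with all of $j[A\setminus A_q]$. This contradicts the maximality of $j[A]$.

(3) By (2), $p$ has a reduction $r'$. Then $j(r')$ is compatible with $j(r)$, so $r'$ is compatible with $r$. Take a common extension.
\end{proof}

\begin{claim}\label{c2}
Assume $(*)_\zeta$. If $p,q\in j(\QQ_\zeta)$ have a common reduction, then there are $p'\le p$ and $q'\le q$ with the same trace.
\end{claim}
\begin{proof}
First observe that if $j(r)$ is compatible with $p$, then some $r'\le r$ in $\QQ_\zeta$ satisfies $\tr(p)\s r'$. Indeed, a common extension of $j(r)$ and $p$ extends $j(r)$ and includes $j(\tr(p))$, so this follows from elementarity.

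Starting with $p_0:=p$ and $q_0:=q$, we build decreasing sequences such that $p_k$ and $q_k$ have a common reduction $r_k$. At step $k$, use the observation twice to find $r'\le r_k$ that includes both $\tr(p_k)$ and $\tr(q_k)$. Pick $p_{k+1}$ below $p_k$ and $j(r')$, and a reduction $r''\le r'$ of $p_{k+1}$. Next, pick $q_{k+1}$ below $q_k$ and $j(r'')$, and a reduction $r_{k+1}\le r''$ of $q_{k+1}$. Then $r_{k+1}$ is also a reduction of $p_{k+1}$.

Both $\tr(p_{k+1})$ and $\tr(q_{k+1})$ include $r'$, and hence include $\tr(p_k)$ and $\tr(q_k)$. So the unions of the two sequences have the same trace.
\end{proof}

The next claim is the only place where safety is used.

\begin{claim}\label{c3}
Assume $(*)_\zeta$, where $\zeta<\xi$. Suppose that $p,q\in j(\QQ_\zeta)$ have the same trace, and that $x,y\in j(\kappa)\times\lambda$ have heights at least $\kappa$. Then there are $p'\le p$ and $q'\le q$ with the same trace, and distinct $u,v\in\kappa\times\lambda$ of the same height, such that $p'\Vdash u<x$ and $q'\Vdash v<y$.
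\end{claim}
\begin{proof}
Let $r$ be a common reduction of $p$ and $q$. Say that $r'\le r$ \emph{selects} $u\in\kappa\times\lambda$ iff $r'$ is a reduction of some $p'\le p$ with $p'\Vdash u<x$. Extensions of $r'$ then select $u$ as well. For each $\alpha<\kappa$, the conditions that select a node of height $\alpha$ are dense below $r$. To see this, given $r'\le r$, extend both $p$ and $j(r')$ to decide the predecessor of $x$ of height $\alpha$, and apply Claim~\ref{c1}(3).

We show that some $r'\le r$ selects two distinct nodes of the same height. Suppose not. Let $r'\le r$ select $u$ and $u'$, where $u$ has the smaller height, and let $p'$ witness the selection of $u'$. Suppose that $r''\le r'$ and $r''\Vdash w<u'$, where $w$ has the same height as $u$. A common extension of $p'$ and $j(r'')$ forces that $w<u'<x$. A reduction of it below $r''$ selects both $w$ and $u$, so $w=u$. Thus $r'$ forces in $\QQ_\zeta$ that $u$ is below $u'$. It follows that $r$ forces that the nodes selected by members of the generic filter form a $\kappa$-branch of $\dot{\mathbf U}_\zeta$. The selection relation belongs to the ground model, so this contradicts safety.

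So fix $r'\le r$ that selects distinct nodes $u_0,u_1$ of some height $\alpha$, as witnessed by $p_0,p_1\le p$. Pick $q_0$ below $q$ and $j(r')$, and $v$ of height $\alpha$, such that $q_0\Vdash v<y$. Choose $i<2$ with $u_i\neq v$. A reduction of $q_0$ below $r'$ is also a reduction of $p_i$. Now apply Claim~\ref{c2} to $p_i$ and $q_0$.
\end{proof}

We are ready for the induction. Let $1\le\eta\le\xi$, and assume $(*)_\zeta$ for all $1\le\zeta<\eta$. Let $p$, $q$ and $E$ be as in $(*)_\eta$. We may assume that $E$ is closed under extensions. So we are free to extend $p$ and $q$, as long as their traces remain equal.

A \emph{task} for $(p,q)$ is a triple $(\zeta,x,y)$ such that $\zeta\in\dom(\tr(p))\setminus\{0\}$, $x\in\dom(p(j(\zeta)))$, $y\in\dom(q(j(\zeta)))$, and both $x$ and $y$ have heights at least $\kappa$. The task is \emph{done} iff there are distinct $u,v\in\kappa\times\lambda$ of the same height with
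$$p\restriction j(\zeta)\Vdash u<x\qquad\text{and}\qquad q\restriction j(\zeta)\Vdash v<y.$$
To do one task, apply Claim~\ref{c3} to $p\restriction j(\zeta)$ and $q\restriction j(\zeta)$, and leave the other coordinates unchanged. The traces remain equal. Each pair has fewer than $\lambda$ tasks, and equality of traces survives unions. So we can do all the current tasks, and then repeat this $\omega$ times. We may therefore assume that all tasks for $(p,q)$ are done.

Put $s:=\tr(p)=\tr(q)$, and let $\gamma<\kappa$ be a successor ordinal above all the ordinal levels of $s(0)$. Consider a nonzero $\zeta\in\dom(s)$ and a node $x\in\dom(p(j(\zeta)))$ of height at least $\kappa$. For each task $(\zeta,x,y)$ choose a witness $u$, and collect these witnesses in a small set $B_{\zeta,x}\s\kappa\times\lambda$. Thus $p\restriction j(\zeta)\Vdash u<x$ for all $u\in B_{\zeta,x}$. Let $\mathcal B_\zeta$ be the collection of the sets $B_{\zeta,x}$ for all such $x$. The sequence $\langle\mathcal B_\zeta\mid\zeta\in\dom(s)\setminus\{0\}\rangle$ belongs to $M$.

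Consider the following requirements on a condition $\bar q\in\QQ_\eta$:
\begin{enumerate}
\item[(i)] $\bar q\in E$ and $s\s\bar q$;
\item[(ii)] $\bar q(0)$ end-extends $s(0)$ beyond $\gamma$;
\item[(iii)] for all nonzero $\zeta\in\dom(s)$, all $y\in\dom(\bar q(\zeta))\setminus\dom(s(\zeta))$ and all $B\in\mathcal B_\zeta$, there are $u\in B$ and $v\neq u$ of the same height such that $\bar q\restriction\zeta\Vdash v<y$.
\end{enumerate}
All the parameters lie in $M$. In $N$, the condition $q$ satisfies these requirements with the parameters moved by $j$. By elementarity, some $\bar q\in\QQ_\eta$ satisfies (i)--(iii).

\begin{claim}
$j(\bar q)$ is compatible with $p$.
\end{claim}
\begin{proof}
Both $\bar q(0)$ and $p(0)$ end-extend $s(0)$ beyond $\gamma$. The new points of the former have levels below $\kappa$, and those of the latter have levels at least $\kappa$. By Lemma~\ref{amalgam} in $N$, they have a common extension $t\in j(\TT^{n,\beta})$.

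Define $w$ on $\dom(p)\cup\dom(j(\bar q))$ by letting $w(0):=t$, and $w(\varepsilon):=p(\varepsilon)\cup j(\bar q)(\varepsilon)$ for $\varepsilon>0$, where undefined values are read as empty. We verify by induction on $\varepsilon\ge1$ that $w\restriction\varepsilon$ is a condition extending $p\restriction\varepsilon$ and $j(\bar q)\restriction\varepsilon$. The only coordinates that need attention are the nonzero ones in both domains. These have the form $\varepsilon=j(\zeta)$ with $\zeta\in\dom(s)$.

The part of $p(\varepsilon)$ below height $\kappa$ is $s(\zeta)$, which is included in $\bar q(\zeta)$. So $w(\varepsilon)=p(\varepsilon)\cup\bar q(\zeta)$ is a function. Pairs of nodes from $\dom(p(\varepsilon))$, and pairs of nodes from $\dom(\bar q(\zeta))$, are taken care of by the induction hypothesis. Any other pair consists of a node $x\in\dom(p(\varepsilon))$ of height at least $\kappa$ and a node $y\in\dom(\bar q(\zeta))\setminus\dom(s(\zeta))$. Apply (iii) with $B=B_{\zeta,x}$. We get distinct $u,v$ of the same height such that $w\restriction\varepsilon\Vdash u<x$ and $w\restriction\varepsilon\Vdash v<y$. So $x$ and $y$ are forced to be incomparable.
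\end{proof}

This establishes $(*)_\eta$, and the theorem follows.
\end{proof}

\begin{cor}\label{free}
For every safe iteration of length $\xi$, the poset $\PP_\xi$ has the $\kappa$-cc, and it forces that $\kappa=\lambda^+$ and that $\mathbf T$ is a free $\kappa$-Souslin tree.
\end{cor}
\begin{proof}
The case $n=0$ of Theorem~\ref{preserve} gives the chain condition. Together with $\lambda$-closure and Lemma~\ref{generic}(1), it gives $\kappa=\lambda^+$. For $n>0$, Lemma~\ref{twostep} shows that $\PP_\xi*\dot D^{n,\beta}$ has the $\kappa$-cc. So it is forced that no derived tree has an antichain of size $\kappa$. As derived trees are splitting, they have no chains of size $\kappa$ either.
\end{proof}

\section{The final model}\label{sec5}

\begin{thm}\label{model}
There is a safe iteration of length $\kappa^+$ such that $\PP_{\kappa^+}$ forces that every $\kappa$-tree is either special or opened by $\mathbf T$.
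\end{thm}
\begin{proof}
We define the iteration by recursion. Each $\PP_\zeta$ with $\zeta<\kappa^+$ has size $\kappa$, so it has at most $2^\kappa=\kappa^+$ nice names for binary relations on $\kappa\times\lambda$. By the usual bookkeeping, we can arrange for each such name to be considered at some stage $\eta\ge\zeta$.

Suppose that a safe iteration of length $\eta<\kappa^+$ has been defined, and that a name $\dot R$ is being considered. By Corollary~\ref{free}, the extension by $\PP_\eta$ satisfies $\kappa=\lambda^+$ and $\lambda^{<\lambda}=\lambda$. So it contains a special $\kappa$-tree, by Specker's theorem \cite{Sp}. Derived trees preserve $\kappa$, so $\mathbf T$ does not open a special tree. Note also that the disjoint sum of $\lambda$ copies of any $\kappa$-tree is isomorphic to a standard tree. Passing to this sum affects neither being special nor being opened by $\mathbf T$.

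We may therefore choose $\dot<_\eta$ to name $\dot R$ if $\dot R$ is the order of a standard tree that $\mathbf T$ does not open, and to name the order of a special standard tree otherwise. In particular, $\dot{\mathbf U}_\eta$ is forced to be $\kappa$-Aronszajn. By Lemma~\ref{twostep}, the iteration remains safe. Safety at limit lengths is automatic.

Let $G\s\PP_{\kappa^+}$ be generic, and let $G_\eta:=G\cap\PP_\eta$. In $V[G]$, suppose that $\mathbf U$ is a $\kappa$-tree that $\mathbf T$ does not open. We may assume that it is standard. By the $\kappa$-cc, its order has a nice $\PP_\zeta$-name for some $\zeta<\kappa^+$, and this name is considered at some stage $\eta$. A branch through a derived tree that is generic over $V[G]$ is also generic over $V[G_\eta]$. Hence $\mathbf T$ does not open $\mathbf U$ in $V[G_\eta]$ either, so $\mathbf U=\mathbf U_\eta$.

Any node can be added to $\dom(p(\eta))$ by assigning it an unused value. So $\bigcup\{p(\eta)\mid p\in G,\ \eta\in\dom(p)\}$ is a total function from $U$ to $\lambda$, and it is injective on chains. Thus $\mathbf U$ is special.
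\end{proof}

\begin{proof}[Proof of Theorems \ref{thmb} and \ref{thmc}]
Force with the poset $\PP_{\kappa^+}$ of Theorem~\ref{model}. It is $\lambda$-closed. By Corollary~\ref{free}, it has the $\kappa$-cc, and in the extension $\kappa=\lambda^+$ and $\mathbf T$ is a free $\kappa$-Souslin tree. By Lemma~\ref{generic}(3), $V(\mathbf T)=S$.

Clause~(1) of Theorem~\ref{thmc} follows from Theorem~\ref{model} and Lemma~\ref{copy}. For Clause~(2), let $\mathbf U$ be a normal Hausdorff $\kappa$-Souslin tree. For each $u\in U$, the tree $u_\downarrow\cup u^\uparrow$ is $\kappa$-Souslin, so it is not special. Hence $\mathbf T$ opens it, and Lemma~\ref{sum} applies.

Finally, Clause~(2) and Lemma~\ref{generic}(3) are the hypotheses of Lemma~\ref{compute}. That lemma completes the proof of Theorem~\ref{thmb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
By passing to $\mathsf L$, we may assume that $\gch$ holds and that $\kappa$ is weakly compact. Apply Theorem~\ref{thmb} with $\lambda:=\aleph_1$ and $S:=\emptyset$. This takes care of the normal $\aleph_2$-Souslin trees. If $\mathbf U$ is not normal, then some node has no extension on some level $\alpha$, and hence $V(\mathbf U)\s\alpha+1$.
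\end{proof}

\begin{cor}
In the model of Theorem~\ref{thma}, $\ch$ holds and there is a full $\aleph_2$-Souslin tree, but no $\aleph_2$-Souslin tree is homogeneous or countably complete.
\end{cor}
\begin{proof}
The forcing adds no reals, and $\mathbf T$ is full by Lemma~\ref{generic}(3). A homogeneous $\aleph_2$-Souslin tree is normal, and so it has stationarily many vanishing levels by \cite[\S2]{RYY}.

Suppose that $\mathbf U$ is an $\aleph_2$-Souslin tree in which all countable chains are bounded. After restricting to a club of levels, we may assume that it is normal and splitting \cite[Lemma~2.4]{BR}. If $\cf(\alpha)=\aleph_1$, then each node of $U\restriction\alpha$ lies on $2^{\aleph_1}$ many $\alpha$-branches, whereas $|U_\alpha|\le\aleph_1$. So $\alpha\in V(\mathbf U)$, and $V(\mathbf U)$ is stationary. This is a contradiction.
\end{proof}

\begin{question}\label{q1}
Is the conclusion of Theorem~\ref{thma} compatible with $2^{\aleph_1}=\aleph_2$? Can its analogue hold at a strongly inaccessible cardinal, or at the successor of a singular cardinal of uncountable cofinality?
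\end{question}

\section{The strength of the classification}\label{sec6}

In this section, we show that Clause~(1) of Theorem~\ref{thmc} refutes $\square(\kappa)$. We use the indexed square of Lambie-Hanson and L\"ucke.

\begin{fact}[{\cite[Theorem~3.4]{LL}}]\label{ind}
If $\kappa>\aleph_1$ is regular and $\square(\kappa)$ holds, then there is a matrix $\langle C_{\alpha,i}\mid\alpha\in\acc(\kappa),\ i(\alpha)\le i<\omega\rangle$, with $i(\alpha)<\omega$, such that:
\begin{enumerate}
\item each $C_{\alpha,i}$ is a club in $\alpha$;
\item if $\gamma\in\acc(C_{\alpha,i})$, then $i(\gamma)\le i$ and $C_{\gamma,i}=C_{\alpha,i}\cap\gamma$;
\item for all $\gamma<\alpha$ in $\acc(\kappa)$, there is $i$ with $\gamma\in\acc(C_{\alpha,i})$;
\item there are no $i<\omega$ and club $E\s\kappa$ such that $E\cap\alpha=C_{\alpha,i}$ for all $\alpha\in\acc(E)$.
\end{enumerate}
\end{fact}

The tree below is a variant of the trees with ascent paths from \cite{LL}. It is built using Todor\v{c}evi\'c's walks on ordinals \cite{To}.

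\begin{prop}\label{lower}
Suppose that $\lambda^{\aleph_0}=\lambda$, $\kappa=\lambda^+$, and $\square(\kappa)$ holds. Then there is a Hausdorff $\kappa$-tree that is not special and has no $\kappa$-branch in any $\kappa$-cc forcing extension.
\end{prop}
\begin{proof}
Fix a matrix as in Fact~\ref{ind}. For $i<\omega$, let $C^i_\alpha:=C_{\alpha,\max\{i,i(\alpha)\}}$ for $\alpha\in\acc(\kappa)$, and let $C^i_{\alpha+1}:=\{\alpha\}$. For $\tau\le\alpha$, the \emph{walk} from $\alpha$ to $\tau$ is the finite sequence $\alpha=\alpha_0>\cdots>\alpha_m=\tau$ given by $\alpha_{k+1}:=\min(C^i_{\alpha_k}\setminus\tau)$. Define $g^i_\alpha:\alpha\rightarrow\omega$ by letting $g^i_\alpha(\tau)$ be the number $m$ of steps of this walk. Put
$$U^i:=\{g^i_\alpha\restriction\delta\mid\delta\le\alpha<\kappa\},$$
ordered by inclusion, and let $\mathbf U$ be the disjoint sum of these trees. It is Hausdorff.

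If $\alpha_0>\cdots>\alpha_m$ is the walk from $\alpha$ to $\delta$, then $g^i_\alpha\restriction\delta$ is determined by $i$, $\delta$ and $\langle C^i_{\alpha_k}\cap\delta\mid k<m\rangle$. By Fact~\ref{ind}(2), each set in this sequence is finite, or is the union of a finite set and some $C_{\gamma,l}$ with $\gamma\le\delta$. So $\mathbf U$ is a $\kappa$-tree.

Let $f:U\rightarrow\lambda$ be any function. As $\lambda^{\aleph_0}=\lambda$, there are $\gamma<\alpha$ in $\acc(\kappa)$ such that, for all $i<\omega$, $f$ takes the same value at the nodes $g^i_\gamma$ and $g^i_\alpha$ of $U^i$. Choose $i$ with $\gamma\in\acc(C_{\alpha,i})$. Then $C^i_\gamma=C^i_\alpha\cap\gamma$, and hence $g^i_\gamma\subsetneq g^i_\alpha$. So $\mathbf U$ is not special.

Now suppose that, in a $\kappa$-cc extension, $g:\kappa\rightarrow\omega$ is the union of a $\kappa$-branch of some $U^i$. For $\delta\in\acc(\kappa)$, choose $\alpha\ge\delta$ with $g\restriction\delta=g^i_\alpha\restriction\delta$. Along the walk from $\alpha$ to $\delta$, let $k$ be least such that $C^i_{\alpha_k}\cap\delta$ is cofinal in $\delta$. Then $C^i_{\alpha_k}\cap\delta=C_{\delta,l}$ for some $l<\omega$. Let $\varepsilon<\delta$ bound the sets $C^i_{\alpha_h}\cap\delta$ for $h<k$. If $\varepsilon<\tau<\delta$, then the walk from $\alpha$ to $\tau$ reaches $\alpha_k$ after $k$ steps, so that
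$$\tau\in C_{\delta,l}\iff g(\tau)=k+1.$$
By Fodor's lemma, $k$, $l$ and $\varepsilon$ are constant on a stationary set of $\delta$'s. The set $C_{\delta,l}\cap(\varepsilon+1)$ has at most $\lambda$ possible values, so we may assume that it is constant as well. For these $\delta$, the sets $C_{\delta,l}$ end-extend one another. Their union is a club $E$ with $E\cap\alpha=C_{\alpha,l}$ for all $\alpha\in\acc(E)$.

By the $\kappa$-cc, $\acc(E)$ contains a ground model club $E'$. Then $E=\bigcup_{\alpha\in E'}C_{\alpha,l}$ belongs to the ground model. This contradicts Fact~\ref{ind}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmd}]
One direction follows from Theorem~\ref{thmc} with $\lambda:=\aleph_1$, applied in $\mathsf L$. For the other, assume $\ch$, and let $\mathbf T$ be a free $\aleph_2$-Souslin tree that satisfies Clause~(1). If a tree contains a club copy of a derived tree $D$, then the $\aleph_2$-cc poset $D$ adds an $\aleph_2$-branch to it. So there is no tree as in Proposition~\ref{lower}, and $\square(\aleph_2)$ fails. By \cite[(1.10)]{To}, $\aleph_2$ is weakly compact in $\mathsf L$.
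\end{proof}

This lower bound concerns the classification. It does not apply to the weaker conclusion of Theorem~\ref{thma}.

\begin{question}
What is the consistency strength of the conclusion of Theorem~\ref{thma}?
\end{question}

\end{document}
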